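\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{rmk}[df]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\hf}{\hat{\mathbf{f}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\riem}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}

\title{\large DIHEDRAL ALF GRAVITATIONAL INSTANTONS\\ FROM AN ORDINARY DIFFERENTIAL EQUATION}
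\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auvray proved that every ALE gravitational instanton modelled on $\C^2/\mathcal{D}_k$, $k\geq2$, carries ALF hyperk\"ahler metrics with the same K\"ahler classes and volume form, asymptotic to Taub-NUT metrics of arbitrary mass. We give a short proof which needs no Monge-Amp\`ere equation. Following Dancer, we modify Kronheimer's quotient by Nahm's equations on an interval. One application of the implicit function theorem, uniform in the length of the interval, then describes the ALE end and all the ALF ends together.
\end{abstract}

\section*{Introduction}

Gravitational instantons, the complete non-compact hyperk\"ahler four-manifolds with decaying curvature, are sorted by their geometry at infinity. We are concerned with two such geometries which have the same underlying topology. Fix $k\geq2$, and let $\Gamma=\mathcal{D}_k\subset\SU(2)$ be the binary dihedral group generated by
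\[
\gamma_0=\diag(e^{i\pi/k},e^{-i\pi/k}),\qquad \tau=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The quotient $\C^2/\Gamma$ carries the flat metric $\e$, whose volume growth is quartic. For each mass $m>0$ it also carries the Taub-NUT metric $\f_m$, whose volume growth is cubic. Instantons asymptotic to the former are called ALE, and those asymptotic to the latter are ALF.

Put $r=|z|$ on $\C^2$. We write $S=\OO(r^{-d})$ if $|(\nabla^{\e})^\ell S|_{\e}=O(r^{-d-\ell})$ for all $\ell\geq0$. The letters $(a,b,c)$ in one formula denote a cyclic permutation of $(1,2,3)$.

\begin{df}
An \emph{ALE chart} on a hyperk\"ahler four-manifold $X$ is a diffeomorphism from the complement of a compact set onto a neighbourhood of infinity in $\C^2/\Gamma$, under which the metric and the complex structures are the standard ones up to $\OO(r^{-4})$. If $X$ is complete, connected and has such a chart, it is an \emph{ALE instanton modelled on $\R^4/\Gamma$}.
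\end{df}

By \cite{bkn}, asking for a slower polynomial decay gives the same manifolds.

\head{Results.} We prove the following theorem, which is due to Auvray \cite{auv}.

\begin{thm}\label{main}
Let $(X,g,I_1^X,I_2^X,I_3^X)$ be an ALE instanton modelled on $\R^4/\mathcal{D}_k$, $k\geq 2$. There exist an ALE chart $\Phi$ and complete hyperk\"ahler structures $(g_m,J_{1,m},J_{2,m},J_{3,m})$ on $X$, one for each $m>0$, such that:
\begin{enumerate}
\item $\big|(\nabla^{\f_m})^\ell(\Phi_*g_m-\f_m)\big|_{\f_m}=O(R^{-2})$ for all $\ell\geq0$, where $R$ is a distance function for $\f_m$;
\item $[g_m(J_{a,m}\cdot,\cdot)]=[g(I^X_a\cdot,\cdot)]$ for $a=1,2,3$, and $\vol^{g_m}=\vol^g$;
\item $|\riem^{g_m}|_{g_m}=O(R^{-3})$.
\end{enumerate}
The family extends smoothly to $m=0$, where it is the given ALE structure.
\end{thm}

In \cite{auv} the first estimate is $O(R^{-2+\epsilon})$ for $\ell=0,1$, and convergence to the ALE structure as $m\to0$ is conjectured for the family built there. Both refinements come at no cost for the family built here.

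\head{Organization of the article.} Part 1 constructs the metrics and proves Theorem \ref{main} from one asymptotic statement, Proposition \ref{end}. Part 2 proves that proposition, using only the definitions of Part 1.

\head{Comments.} Auvray computes the first terms of the expansion of Kronheimer's metrics, glues K\"ahler potentials, fixes a Bianchi gauge, and applies a Calabi-Yau theorem for ALF manifolds. None of these steps occurs below. In particular his explicit ALE expansion, a result of independent interest, is neither used nor reproved. Dihedral ALF metrics were obtained earlier through twistor theory by Cherkis-Kapustin and Cherkis-Hitchin \cite{ck,ch}, and near the orbifold limit through gluing by Biquard-Minerbe \cite{bm}. Chen and Chen \cite{cc} combine twistor theory, weighted elliptic estimates and a compactification to prove a Torelli theorem. It gives existence for all admissible periods, and also uniqueness and a sharper decay rate, which we do not address.

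The quotient that we use is not new. Dancer \cite{dan} introduced such deformations of dihedral ALE spaces, using Kronheimer's metric on the cotangent bundle of a complex group \cite{kro3}. They were generalized by Dancer-Swann \cite{ds} and Hattori \cite{hat}; see also \cite{che,tz} for related uses of Nahm's equations. Hattori's theorem gives smoothness, completeness and the K\"ahler classes, but does not describe the end. We include direct proofs of these facts in our case.

Our contribution is the description of the end, uniformly in the mass, and the deduction of the theorem from it. Perturbing a cone and then rescaling is Kronheimer's way of treating the ALE end \cite[Prop.~3.14]{kro1}. Comparing solutions of Nahm's equations with commuting triples is familiar from the asymptotics of monopole metrics \cite{bie}. The integral equation of Part 2 is the classical one of Perron and Shilnikov for orbits passing near a saddle, and the final normalizations use Moser's method \cite{mos}.

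Besides Kronheimer's Theorem \ref{kron} below, we quote three general results.
\begin{itemize}
\item An almost hyperhermitian structure whose three fundamental forms are closed is hyperk\"ahler \cite[Lemma 6.8]{hit}.
\item Let a compact group act on a complete hyperk\"ahler manifold with an equivariant hyperk\"ahler moment map, and freely on the level set of an invariant value. Then this value is regular, and the K\"ahler forms descend to a complete hyperk\"ahler structure on the quotient \cite{hklr}.
\item A complete connected Ricci-flat manifold with more than one end is the Riemannian product of $\R$ and a compact manifold \cite{cg}.
\end{itemize}

\section{Construction of ALF hyperk\"ahler metrics}

\subsection{Strategy of construction}

The Taub-NUT forms are obtained from the flat ones by adding $2m\,dy_b\wedge dy_c$, where $y$ is the moment map of a circle action. A dihedral ALE space has no such action, but the vector space $M$ of which it is a hyperk\"ahler quotient has an extra $\SU(2)$ symmetry. We proceed as follows.
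\begin{enumerate}
\item We add to the forms of $M$ the analogous term for this $\SU(2)$ and take the quotient. This gives complete hyperk\"ahler manifolds $X_m$, $m\geq0$, with $X_0=X$.
\item We find an end of $X_m$ on which the forms are those of Taub-NUT up to a \emph{Euclidean} error $\OO(r^{-4})$, uniformly in $m$.
\item We translate this into Taub-NUT estimates, and make one of the three forms exactly standard at infinity.
\item We identify the manifolds by a flow in the variable $m$ which preserves this form, and hence the volume.
\end{enumerate}

\subsection{The Taub-NUT metric}

On $\C^2$ let $I_1=i$, $I_2(z_1,z_2)=(-\bar z_2,\bar z_1)$, $I_3=I_1I_2$, and $\omega_a^{\e}=\e(I_a\cdot,\cdot)$. The vector field $\vartheta=(iz_1,-iz_2)$ generates a circle action. Put $y_a=-\frac12\ip{I_a\vartheta,z}$, that is,
\[
y_1=\tfrac12(|z_1|^2-|z_2|^2),\qquad y_2+iy_3=-iz_1z_2 .
\]
Put also $R=|y|=r^2/2$, $\eta=r^{-2}\ip{\vartheta,\cdot}$ and $V=r^{-2}+2m$. In Gibbons-Hawking form, the Taub-NUT metric of mass $m$ and its K\"ahler forms are
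\begin{equation}\label{TN}
\hf_m=V|dy|^2+V^{-1}\eta^2,\qquad
\hat\omega_a=dy_a\wedge\eta+V\,dy_b\wedge dy_c=\omega_a^{\e}+2m\,dy_b\wedge dy_c .
\end{equation}
They are $\Gamma$-invariant, since $\gamma_0$ preserves $(y,\eta)$ and $\tau$ changes its sign. We allow $m=0$, which gives the flat structure.

The metric $\f_m$ of Theorem \ref{main} is the same metric in LeBrun's coordinates \cite{leb}:
\[
\f_m=(\Lambda_m)_*\hf_m,\qquad \Lambda_m(z)=(e^{2my_1}z_1,e^{-2my_1}z_2).
\]
The $\Lambda_m$ form a smooth family of $\Gamma$-equivariant diffeomorphisms with $\Lambda_0=\id$. Expanding $\Lambda_m^*(dz_1\wedge dz_2)$ gives
\begin{equation}\label{leb}
\Lambda_m^*\omega_2^{\e}=\hat\omega_2 .
\end{equation}

\subsection{Kronheimer's ALE instantons}

Let $W_0,\dots,W_k$ be copies of $\C^2$. Let $M$ be the space of $x=(\alpha_j,\beta_j)_{1\leq j\leq k}$, with linear maps $\alpha_j:W_{j-1}\to W_j$ and $\beta_j:W_j\to W_{j-1}$. We give it the quaternionic structure and norm
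\[
I_1=i,\qquad I_2(\alpha_j,\beta_j)=(-\beta_j^*,\alpha_j^*),\qquad |x|^2=\frac1{2k}\sum_j(|\alpha_j|^2+|\beta_j|^2),
\]
and call its K\"ahler forms $\omega_a$. The group $\prod_j\mathrm{U}(W_j)$ acts on $M$, with moment map given by $\ip{\mu_a(x),u}=\frac12\ip{I_a(u\cdot x),x}$. Consequently
\begin{equation}\label{mom}
\ip{d\mu_a(\xi),u}=\ip{I_a(u\cdot x),\xi},\qquad \omega_a(u\cdot x,v\cdot x)=\ip{\mu_a(x),[u,v]} .
\end{equation}

Let $\Gamma$ act on $W_j$ by $\rho_j(\gamma_0)=\gamma_0^j$ and $\rho_j(\tau)=\big(\begin{smallmatrix}0&(-1)^j\\1&0\end{smallmatrix}\big)$. Each of $W_0$ and $W_k$ splits into two invariant lines. These four lines and $W_1,\dots,W_{k-1}$ are the vertices of the affine Dynkin diagram of type $D_{k+2}$. Kronheimer's group is
\[
G=\Big\{(g_j)\in\textstyle\prod_j\mathrm{U}(W_j)\ :\ g_0\text{ and }g_k\text{ preserve these lines}\Big\}\big/\,\mathrm{U}(1).
\]
We have $\dim M=16k$ and $\dim G=4k-1$, and $\rho=(\rho_j)$ maps $\Gamma$ to $G$. From now on $\mu$ is the moment map of $G$, and $\mathfrak z\subset\g^*$ is the space of $G$-invariant elements.

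\begin{thm}[Kronheimer \cite{kro1,kro2}]\label{kron}
There is a finite union $D$ of subspaces $\R^3\otimes H$, with $H$ a hyperplane of $\mathfrak z$, such that for $\zeta\in(\R^3\otimes\mathfrak z)\setminus D$ the group $G$ acts freely on $\mu^{-1}(\zeta)$, with connected quotient. Every ALE instanton modelled on $\R^4/\Gamma$ is tri-holomorphically isometric to one of these quotients.
\end{thm}

We fix such a $\zeta$ with $X=\mu^{-1}(\zeta)/G$. The extra symmetry is $\SU(W_0)$. On its Lie algebra $\su$ we take the inner product for which
\[
\sigma_1=\tfrac i2\diag(1,-1),\qquad \sigma_2=[\sigma_3,\sigma_1],\qquad \sigma_3=\tfrac i2\rho_0(\tau)
\]
is an orthonormal basis; note that $[\sigma_a,\sigma_b]=\sigma_c$. Let $\nu:M\to\R^3\otimes\su$ be its moment map. We have $\g=\R\sigma_3\oplus\g'$, where $\g'$ consists of the elements which are scalar on $W_0$. Accordingly we write
\[
\mu=(\ip{\nu,\sigma_3},\mu'),\qquad \zeta=(\zeta^0,\zeta').
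\]

\subsection{Deforming the quotient}

For $x\in M$ let $T(s)\in\R^3\otimes\su$ be the solution of Nahm's equations
\begin{equation}\label{nahm}
\dot T_a=[T_b,T_c],\qquad T(0)=\nu(x).
\end{equation}
For $L\geq0$, let $M_L\subset M$ be the open set on which $T$ exists on all of $[0,L]$. On $M_L$ we define
\[
\lambda_a=\tfrac12\omega_a(x,dx)+\int_0^L\ip{T_b,dT_c}\,ds,\qquad
\omega_a^L=d\lambda_a=\omega_a+\int_0^L\ip{dT_b\wedge dT_c}\,ds .
\]
The forms $\lambda_a$ are $G$-invariant. By \eqref{nahm}, $\ip{T_b,[\sigma_3,T_c]}=-\ip{\dot T_a,\sigma_3}$, and therefore
\begin{equation}\label{muL}
\lambda_a(u\cdot x)=-\ip{\mu^L_a(x),u}\quad(u\in\g),\qquad\text{where}\quad \mu^L=(\ip{T(L),\sigma_3},\mu').
\end{equation}
Thus $\mu^L$ is an equivariant moment map for the $\omega_a^L$.

\begin{lem}\label{hk}
The $\omega_a^L$ are the K\"ahler forms of a complete hyperk\"ahler metric on $M_L$.
\end{lem}

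\begin{proof}
The Hilbert space $M\oplus L^2([0,L],\su)^4$ of vectors $(\xi,S_0,S_1,S_2,S_3)$ is quaternionic, with forms $\omega_a+\int(\ip{dS_0\wedge dS_a}+\ip{dS_b\wedge dS_c})$. Fix $x\in M_L$, and let $\mathcal V$ be the space of vectors
\[
\big(u(0)\cdot x,\ \dot u,\ [u,T_1],\ [u,T_2],\ [u,T_3]\big),\qquad u\in W^{1,2}([0,L],\su),\quad u(L)=0 .
\]
It is closed, because $\dot u$ controls $u$. By \eqref{mom} and an integration by parts, $\mathcal Z=(\sum_aI_a\mathcal V)^\perp$ is the space of solutions of
\[
\dot S_a=[S_0,T_a]+[S_b,T_c]+[T_b,S_c],\qquad S_a(0)=d\nu_a(\xi).
\]
It contains $\mathcal V$. Modulo $\mathcal V$, each solution has a unique representative with $S_0=0$, and this is $(\xi,0,dT(\xi))$. So $T_xM_L\cong\mathcal Z/\mathcal V\cong\mathcal Z\cap\mathcal V^\perp$, which is a quaternionic subspace. The three forms vanish on $\mathcal V\times\mathcal Z$, so they induce the $\omega_a^L$. As these are closed, the structure is hyperk\"ahler.

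The function $N=(|x|^2+\int_0^L\sum_a|T_a|^2)^{1/2}$ is $1$-Lipschitz for this metric, since its differential vanishes on $\mathcal V$. By \eqref{nahm}, $|T(s)|\leq|\nu(x)|+N^2$ on $[0,L]$. The sublevel sets of $N$ are therefore compact in $M_L$, and the metric is complete.
\end{proof}

\begin{lem}\label{free}
The group $G$ acts freely on $(\mu^L)^{-1}(\zeta)$.
\end{lem}

\begin{proof}
The construction is equivariant under rotations of the triple of complex structures. After a generic rotation, $(0,\zeta_2,\zeta_3)\notin D$. Let $g\in G$ fix $x\in(\mu^L)^{-1}(\zeta)$, and solve $\dot P=iT_1P$, $P(0)=1$, in $\mathrm{SL}(W_0)$. By \eqref{nahm}, $P(L)$ conjugates $(T_2+iT_3)(0)$ to $(T_2+iT_3)(L)$. Moreover $g$ commutes with $T$, hence with $P$. So $P(L)\cdot x$ lies in the closed set
\[
\{x'\in M\ :\ g\cdot x'=x',\ (\mu_2+i\mu_3)(x')=\zeta_2+i\zeta_3\}.
\]
Take a point $x'$ of least norm in this set. The set is preserved by $\exp(iu)$ for every $g$-invariant $u\in\g$, so $\ip{\mu_1(x'),u}=0$ for such $u$. Since $\mu_1(x')$ is itself $g$-invariant, it vanishes. Hence $\mu(x')=(0,\zeta_2,\zeta_3)$, and $g=1$ by Theorem \ref{kron}.
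\end{proof}

For $m\geq0$ we now set
\[
L=8k^2m,\qquad X_m=(\mu^L)^{-1}(\zeta)/G .
\]
This is a complete hyperk\"ahler four-manifold, and $X_0=X$. We denote its metric by $g^m$ and its forms by $\omega_a^m$. Since $\zeta$ is a regular value of every $\mu^L$, the $X_m$ are the fibres of a submersion $m:\X\to[0,\infty)$.

On the set $\{(m,x):\mu^L(x)=\zeta\}$, the invariant form $\lambda_a$ has constant contraction with the generators of $G$, by \eqref{muL}. Hence $d\lambda_a$ descends to a \emph{closed} form $\Omega_a$ on $\X$, which restricts to $\omega_a^m$ on each $X_m$.

The next statement is the heart of the argument. It is proved in Part 2.

\begin{prop}\label{end}
For some $r_0$ there are maps $F_m:\{r\geq r_0\}/\Gamma\to X_m$, which together form a smooth proper embedding of $[0,\infty)\times\{r\geq r_0\}/\Gamma$ into $\X$, such that
\[
\varepsilon_a:=F_m^*\omega_a^m-\hat\omega_a=\OO(r^{-4})\qquad\text{uniformly in }m\geq0 .
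\]
\end{prop}

\subsection{Taub-NUT estimates, and correction of the chart}

Let $(\vartheta,D_1,D_2,D_3)$ be the frame dual to $(\eta,dy_1,dy_2,dy_3)$. The fields $\vartheta$ and $r^2D_a$ are invariant under dilations. So $\vartheta$ maps $\OO(r^{-d})$ functions to $\OO(r^{-d})$ functions, while $D_a$ maps them to $\OO(r^{-d-2})$.

When $m>0$ is fixed, $V^{\pm1}=\OO(1)$. The frame $e_0=V^{1/2}\vartheta$, $e_a=V^{-1/2}D_a$ is orthonormal for $\hf_m$, and its connection coefficients are circle-invariant and $\OO(r^{-4})$. In particular $\riem^{\hf_m}=O(R^{-3})$. We write $S=O_{\f}(R^{-2})$ if $S$ and all its covariant derivatives are $O(R^{-2})$ for $\hf_m$. This holds whenever the components of $S$ in the frame are $\OO(r^{-4})$.

\begin{lem}\label{alf}
For $m>0$ we have $F_m^*g^m-\hf_m=O_{\f}(R^{-2})$ and $|\riem^{F_m^*g^m}|=O(R^{-3})$.
\end{lem}

\begin{proof}
Proposition \ref{end} gives $\varepsilon_a(\vartheta,D_j)=\OO(r^{-4})$ and $\varepsilon_a(D_j,D_l)=\OO(r^{-6})$. A hyperk\"ahler metric is a rational function of its three forms. Hence $h=F_m^*g^m-\hf_m$ has components $\OO(r^{-4})$ in the frame, which proves the first claim.

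It also follows that every component of $\nabla^2h$ is $O(R^{-3})$, except those in which both derivatives are along $e_0$. In the linearization of the curvature tensor, each second derivative of $h$ takes one index from each of the two antisymmetric pairs. The nonlinear terms are $O(R^{-4})$. So all components of the curvature of $F_m^*g^m$ are $O(R^{-3})$, except possibly the $\riem_{0j0l}$ with $j,l\geq1$. But these equal $\pm\operatorname{Ric}_{jl}+O(R^{-3})$, and the Ricci tensor vanishes.
\end{proof}

\begin{lem}\label{darboux}
For some $r_1$ there is a smooth family of maps $\phi_m=\id+\OO(r^{-3})$ on $\{r\geq r_1\}/\Gamma$, the bound being uniform in $m\geq0$, such that $(F_m\circ\phi_m)^*\omega_2^m=\hat\omega_2$. For $m>0$ we still have $(F_m\circ\phi_m)^*g^m-\hf_m=O_{\f}(R^{-2})$.
\end{lem}

\begin{proof}
Since $S^3/\Gamma$ has no real cohomology in degrees $1$ and $2$, it has a linear operator $K$ on forms, continuous in $C^\infty$, with $dK+Kd=\id$ in these degrees. Write the closed form $\varepsilon_2$ as $\varepsilon'+dr\wedge\varepsilon''$, and apply $K$ on each sphere. Then $\theta=K\varepsilon'-(K\varepsilon'')\,dr$ is a primitive of $\varepsilon_2$. It is $\OO(r^{-3})$ uniformly in $m$, and smooth in $m$.

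Let $\psi=\OO(r^{-2})$ be the function with zero mean on each circle orbit for which $\vartheta\psi$ equals $\theta(\vartheta)$ minus its mean. Replacing $\theta$ by $\theta-d\psi$, we may assume that \emph{$\theta(\vartheta)$ is circle-invariant}.

By \eqref{TN}, the bivector inverse to $\hat\omega_2$ is $\pm(D_2\wedge\vartheta+V^{-1}D_3\wedge D_1)$. It is $\OO(1)$ uniformly in $m$, because $V^{-1}=r^2/(1+2mr^2)$. So for $t\in[0,1]$ and $r$ large, the equation $Z_t\lrcorner\,(\hat\omega_2+t\varepsilon_2)=-\theta$ defines a vector field $Z_t=\OO(r^{-3})$, again uniformly. Let $\phi_m$ be its time-one flow. Then $\phi_m^*(\hat\omega_2+\varepsilon_2)=\hat\omega_2$ by Moser's computation.

Fix $m>0$. The formula for the inverse shows that $Z_t$ is $\pm\theta(\vartheta)D_2$ plus a field with components $\OO(r^{-4})$ in the frame. As $\theta(\vartheta)$ is $\OO(r^{-2})$ and circle-invariant, $Z_t$ has $\hf_m$-norm $O(R^{-1})$ and $\nabla Z_t=O_{\f}(R^{-2})$. By Gronwall's lemma the flow has bounded derivatives of every order for $\hf_m$, so it preserves the class $O_{\f}(R^{-2})$. Integrating $\mathcal L_{Z_t}\hf_m=O_{\f}(R^{-2})$ along the flow gives $\phi_m^*\hf_m-\hf_m=O_{\f}(R^{-2})$, and Lemma \ref{alf} concludes.
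\end{proof}

\subsection{Conclusion: proof of Theorem \ref{main}}

Set $C_m=F_m\circ\phi_m\circ\Lambda_m^{-1}$, on the domain $\Lambda_m(\{r\geq r_1\})/\Gamma$. Together these maps form a proper embedding $C$ into $\X$. By \eqref{leb} and the last two lemmas:
\begin{itemize}
\item $C_m^*\omega_2^m=\omega_2^{\e}$ for all $m\geq0$;
\item for $m>0$, the metric $C_m^*g^m$ satisfies the estimates 1 and 3 of the theorem;
\item $C_0^*\omega_a^0=\omega_a^{\e}+\OO(r^{-4})$ for $a=1,2,3$.
\end{itemize}
Let $X_m^\circ$ be the component of $X_m$ which contains the image of $C_m$; thus $X_0^\circ=X$. It is complete and Ricci-flat, and has an end with at least cubic volume growth. By the splitting theorem it has no other end. So \emph{the image of $C_m$ has relatively compact complement in $X_m^\circ$}. In particular $\Phi=C_0^{-1}$ is an ALE chart.

\head{A flow across the family.} We have $C^*\Omega_2=\omega_2^{\e}+dm\wedge\theta_m$, where $\theta_m$ is a closed $1$-form on the domain of $C_m$. This domain has finite fundamental group, so $\theta_m=dH_m$ with $H$ smooth in all variables. Let $\chi$ be a function of $r\circ\Lambda_m^{-1}$ which vanishes near $r_1$ and equals $1$ beyond $r_1+1$. The closed form
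\[
\Omega=\Omega_2+d(\chi H\,dm)
\]
on $\X$ still restricts to $\omega_2^m$ on $X_m$, and $C^*\Omega=\omega_2^{\e}$ where $\chi\equiv1$. Let $Y$ be the unique vector field with $Y\lrcorner\,\Omega=0$ and $dm(Y)=1$. Its flow preserves $\Omega$. For $m$ in a bounded interval, $Y$ equals $\partial/\partial m$ in the chart $C$ on a fixed neighbourhood of infinity.

Fix $m_0\geq0$. Outside a compact set the flow of $Y$ on $X^\circ_{m_0}$ is thus explicit, so it is defined on all of $X^\circ_{m_0}$ for $m$ near $m_0$. Its image in $X_m$ is open and connected. It is also closed, being the union of a compact set and of a closed neighbourhood of infinity in the chart $C_m$. So this image is $X_m^\circ$. Covering $[0,m]$ by finitely many such intervals, we obtain a smooth family of diffeomorphisms
\[
\Theta_m:X\to X_m^\circ,\qquad \Theta_0=\id,\qquad \Theta_m\circ C_0=C_m\ \text{ near infinity}.
\]

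Let $(g_m,J_{a,m})$ be the pull-back by $\Theta_m$ of the structure of $X_m^\circ$. Near infinity $\Phi_*g_m=C_m^*g^m$, which gives points 1 and 3. The K\"ahler forms are the $\Theta_m^*\Omega_a$. Their classes do not depend on $m$, since the $\Omega_a$ are closed and the maps $\Theta_m:X\to\X$ are homotopic. Finally $\Theta_m^*\omega_2^m=\omega_2^0$, and squaring gives $\vol^{g_m}=\vol^g$. \qed

\begin{rmk}
Auvray also states the theorem with a model $\beth^*\f_m$, where $\beth=\id+\OO(r^{-3})$ is a $\Gamma$-equivariant diffeomorphism independent of $m$. This version follows by using the ALE chart $\beth^{-1}\circ\Phi$.
\end{rmk}

\section{Asymptotics of the deformed quotients}

We now prove Proposition \ref{end}. When $\zeta=0$ there are explicit solutions, on which Nahm's flow is constant and the forms are exactly \eqref{TN}. We perturb them for $|z|$ near $1$ and $\zeta$ small, and then rescale. Rescaling stretches the interval $[0,L]$, so the estimates must be uniform in $L$.

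\subsection{The model solutions}

For $z\in\C^2$ define $x_z\in M$ by
\[
\alpha_j=\diag(z_1,z_2),\qquad\beta_j=\diag(z_2,-z_1)\qquad(1\leq j\leq k).
\]
The map $z\mapsto x_z$ is a quaternion-linear isometry onto a subspace $\mathcal C\subset M$, and $x_{\gamma z}=\rho(\gamma)\cdot x_z$ for $\gamma\in\Gamma$. Let $u'\in\g'$ have components $(1-j/k)\sigma_1$ on $W_j$ for $0<j<k$, and $0$ on $W_0$ and $W_k$. Then $u'\in[\g,\g]$, and with $\sigma_1$ acting on $W_0$,
\begin{equation}\label{circle}
(\sigma_1+u')\cdot x_z=-\tfrac1{2k}\,x_{\vartheta(z)} .
\end{equation}
We put $p=p(z)=y/2k\in\R^3$, so that $|p|=|z|^2/4k$.

\begin{lem}\label{cone}
Let $z\neq0$.
\begin{enumerate}
\item We have $\mu(x_z)=0$ and $\nu(x_z)=p\otimes\sigma_1$.
\item If $g\in G$ and $g\cdot x_z=x_{z'}$, then $g=\rho(\gamma)$ and $z'=\gamma z$ for some $\gamma\in\Gamma$. In particular $x_z$ has trivial stabilizer.
\item The space $M$ is the orthogonal sum of $\mathcal C$, $\g\cdot x_z$ and the three $I_a(\g\cdot x_z)$.
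\end{enumerate}
\end{lem}

\begin{proof}
1. Up to fixed constants, the $j$th pair of maps contributes $(\alpha_j\alpha_j^*-\beta_j^*\beta_j,\alpha_j\beta_j)$ to the moment map at $W_j$, and $-(\alpha_j^*\alpha_j-\beta_j\beta_j^*,\beta_j\alpha_j)$ at $W_{j-1}$. At $x_z$ both brackets equal
\begin{equation}\label{pair}
(2y_1,\ z_1z_2)\,\diag(1,-1).
\end{equation}
These terms cancel at the inner vertices. At $W_0$ and $W_k$ they are orthogonal to the Lie algebras of the tori occurring in $G$. So $\mu(x_z)=0$ and $\nu(x_z)\in\R^3\otimes\sigma_1$. The coefficient is read off from \eqref{circle}.

2. Each $g_j$ conjugates the nonzero pair \eqref{pair} for $z$ to the pair for $z'$. So the $g_j$ are all diagonal or all antidiagonal. After multiplying by $\rho(\tau)$ if necessary, they are diagonal. Then $g_0$ and $g_k$ are scalar, and we normalize $g_0=1$. If $g_jg_{j-1}^{-1}=\diag(t,t')$, the equations for $\alpha_j$ and $\beta_j$ read $z'=(tz_1,t'z_2)=(z_1/t',z_2/t)$. Hence $t'=1/t$, and $t$ does not depend on $j$. Since $g_k=\diag(t^k,t^{-k})$ is scalar, $t^{2k}=1$, and $g$ is a power of $\rho(\gamma_0)$.

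3. As $\mu$ vanishes on $\mathcal C$, which is quaternionic, the five spaces are mutually orthogonal by \eqref{mom}. By point 2 their dimensions add up to $4+4(4k-1)=\dim M$.
\end{proof}

\subsection{The linearized problem}

Write Nahm's equations as $\dot T=Q(T)$. Every triple $p\otimes n$ with $n\in\su$ is a zero of $Q$. Let $A$ be the differential of $Q$ at $p\otimes\sigma_1$. If $S=\sum_jS^j\otimes\sigma_j$ with $S^j\in\R^3$, then
\[
A(S^1,S^2,S^3)=(0,\ S^3\times p,\ p\times S^2).
\]
This operator is symmetric. Its eigenspaces for the eigenvalues $0$ and $\pm|p|$ are
\[
E^0=(\R^3\otimes\sigma_1)\oplus(p\otimes\sigma_1^\perp),\qquad
E^\pm=\big\{(0,\ \pm v\times p/|p|,\ v)\ :\ v\perp p\big\}.
\]
We denote the orthogonal projections by $\pi^0$ and $\pi^\pm$.

The key observation is that, at $x_z$,
\begin{equation}\label{key}
\text{the image of }d\nu\text{ is orthogonal to }E^- .
\end{equation}
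Indeed, for $u\in\su$ we have $u^*u=\frac14|u|^2\id$, so that $|u\cdot x_z|^2=|p||u|^2$. Hence, by \eqref{mom},
\[
|(d\nu)^*S|^2=\Big|\sum_aI_a(S_a\cdot x_z)\Big|^2=|p||S|^2+2\sum_{(a,b,c)}\ip{\nu_a,[S_b,S_c]}=|p||S|^2+\ip{S,AS},
\]
and this vanishes for $S\in E^-$.

Let $\Sigma_z\subset M$ be the orthogonal complement of $\g\cdot x_z\oplus\R x_{\vartheta(z)}$.

\begin{lem}\label{linear}
For $z\neq0$ and $q\in[0,1]$, the linear map which sends $(\xi,n',B_-,B_+)\in\Sigma_z\oplus\sigma_1^\perp\oplus E^-\oplus E^+$ to
\[
\Big(d\nu(\xi)-p\otimes n'-B_--qB_+,\quad d\mu'(\xi),\quad \ip{p\otimes n'+qB_-+B_+,\sigma_3}\Big)
\]
is an isomorphism onto $\R^3\otimes(\su\oplus\g'^*\oplus\R)$. If the image is $(0,\zeta',\zeta^0)$ with $\zeta\in\R^3\otimes\mathfrak z$, then $\xi\perp\mathcal C$.
\end{lem}

\begin{proof}
We start with the last claim. The first equation gives $\ip{d\nu(\xi),\sigma_1}=0$. The second gives $\ip{d\mu'(\xi),u'}=0$, since $u'\in[\g,\g]$. By \eqref{mom} and \eqref{circle}, $\xi$ is orthogonal to the three vectors $I_ax_{\vartheta(z)}$. Together with $x_{\vartheta(z)}$ they span $\mathcal C$.

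Both spaces have dimension $12k+6$, so it remains to prove injectivity. Suppose that the image is zero. By \eqref{key}, $B_-=0$. In the third equation, $\ip{n',\sigma_3}p$ is parallel to $p$ and $\ip{B_+,\sigma_3}$ is orthogonal to $p$. Both therefore vanish, and so $B_+=0$. Now $d\nu(\xi)=p\otimes n'$ has no $\sigma_3$ component, so $d\mu(\xi)=0$. Thus $\xi$ is orthogonal to all five spaces of Lemma \ref{cone}. Hence $\xi=0$ and $n'=0$.
\end{proof}

\subsection{Solving the equations uniformly in $L$}

In this section $z$ lies in the annulus $\mathbb A=\{\frac12\leq|z|\leq2\}$, the length $L\geq0$ is arbitrary, and $\zeta\in\R^3\otimes\mathfrak z$ is a small variable. We look for a solution of $\mu^L(x)=\zeta$ in the form
\[
x=x_z+\xi,\qquad T(s)=p\otimes n+B(s),\qquad n=(1-|n'|^2)^{1/2}\sigma_1+n',
\]
with $\xi\in\Sigma_z$ and $n'\in\sigma_1^\perp$. The remainder $B$ should be concentrated near the two ends of $[0,L]$. So let $\delta=1/(32k)$, which is at most $|p|/2$ on $\mathbb A$, and let $\mathcal B$ be the space of continuous maps $[0,L]\to\R^3\otimes\su$ with norm
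\[
\|B\|=\sup|B|/w,\qquad w(s)=e^{-\delta s}+e^{-\delta(L-s)} .
\]
Note that $w\leq2$ and $\int_0^Lw\leq2/\delta$. The operator
\[
\mathcal Gf(s)=\int_0^se^{-|p|(s-t)}\pi^-f(t)\,dt-\int_s^Le^{-|p|(t-s)}\pi^+f(t)\,dt+\int_{L/2}^s\pi^0f(t)\,dt
\]
is a right inverse of $\frac d{ds}-A$. We have $w(t)\leq e^{\delta|s-t|}w(s)$ and $|\int_{L/2}^sw|\leq2w(s)/\delta$. So $\mathcal G$ is bounded on $\mathcal B$, independently of $L$. The same holds for its derivatives in $z$, since these only introduce powers of $|s-t|$ in the first two integrals.

Consider the following system, with unknown $U=(\xi,n',B_-,B_+,B)$ and $B_\pm\in E^\pm$:
\begin{equation}\label{system}
\begin{aligned}
&B=e^{-|p|s}B_-+e^{-|p|(L-s)}B_++\mathcal G\big(Q(p\otimes n+B)-AB\big),\\
&\nu(x_z+\xi)=p\otimes n+B(0),\\
&\mu'(x_z+\xi)=\zeta',\qquad\ip{p\otimes n+B(L),\sigma_3}=\zeta^0 .
\end{aligned}
\end{equation}
The first line implies $\dot T=Q(T)$. Hence any solution gives a point $x\in M_L$ with $\mu^L(x)=\zeta$.

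For $\zeta=0$, the system is solved by $U=0$. Since $Q$ is quadratic and $Q(p\otimes n)=0$, we have
\[
Q(p\otimes n+B)-AB=Q(B)+(dQ_{p\otimes n}-A)B .
\]
This takes values in $\mathcal B$ and vanishes to second order at $U=0$. So the system is real-analytic in $U$, and for $\|U\|\leq\frac12$ its derivatives in $(z,U)$ of any given order are bounded independently of $L$.

In the linearization at $U=0$, the first line determines $B$ from $B_\pm$. What remains is the map of Lemma \ref{linear}, with $q=e^{-|p|L}$. As $(z,q)$ ranges over the compact set $\mathbb A\times[0,1]$, the inverse of the linearization is bounded independently of $L$.

The implicit function theorem now gives $\epsilon>0$, independent of $L$, and a unique small solution $U(z,\zeta,L)$ for $|\zeta|<\epsilon$. It is analytic in $\zeta$, and its derivatives in $(z,\zeta)$ of any given order are bounded independently of $L$. It is also smooth in $L\in[0,\infty)$, as one sees by rescaling $[0,L]$ to $[0,1]$.

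The term of $U$ which is linear in $\zeta$ solves the linearized system. For this term $\xi\perp\mathcal C$, by Lemma \ref{linear}, and $B$ takes values in $E^-\oplus E^+$. Let $\xi_{\mathcal C}$ be the projection of $\xi$ on $\mathcal C$. Taylor's formula gives
\begin{equation}\label{est}
|\xi|+|n'|+\|B\|=O(|\zeta|),\qquad|\xi_{\mathcal C}|+\|\ip{B,\sigma_1}\|=O(|\zeta|^2),
\end{equation}
uniformly in $L$, and likewise for all derivatives in $z$.

\begin{lem}\label{forms}
The pull-back of $\omega_a^L$ by $z\mapsto x_z+\xi$ equals $\omega_a^{\e}+L\,dp_b\wedge dp_c+O(|\zeta|^2)$, in every $C^\ell$ norm on $\mathbb A$ and uniformly in $L$.
\end{lem}

\begin{proof}
In the pull-back of $\omega_a$, the terms which are linear in $\xi$ involve only $\xi_{\mathcal C}$, because $\mathcal C$ is a fixed quaternionic subspace. By \eqref{est} this pull-back is $\omega_a^{\e}+O(|\zeta|^2)$.

Next we expand $\ip{dT_b\wedge dT_c}$. Since $|n|=1$, we have $\ip{n,dn}=0$; also $\ip{dn\wedge dn}=0$. So the term without $B$ is exactly
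\[
\ip{d(p_bn)\wedge d(p_cn)}=dp_b\wedge dp_c .
\]
Every other term contains either $\ip{dB,\sigma_1}$, or $dB$ multiplied by another factor of size $O(|\zeta|)$. By \eqref{est} these terms are $O(|\zeta|^2)\,w(s)$, and $\int_0^Lw\leq2/\delta$.
\end{proof}

\subsection{Conclusion: proof of Proposition \ref{end}}

The system \eqref{system} has two symmetries. The first is $\Gamma$, which acts on $x$ and $T$ through $\rho$. Here $\tau$ changes the signs of $p$, $\sigma_1$ and $\sigma_2$, and fixes $\sigma_3$. The second is the rescaling
\[
(z,\ x,\ T(s),\ \zeta,\ L)\longmapsto\big(\kappa z,\ \kappa x,\ \kappa^2T(\kappa^2s),\ \kappa^2\zeta,\ \kappa^{-2}L\big),\qquad\kappa>0,
\]
which multiplies the forms $\omega_a^L$ by $\kappa^2$. Our solution respects both symmetries wherever both sides are defined. For fixed $L$ and very small $\zeta$ this follows from local uniqueness, and in general from analyticity in $\zeta$.

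We return to the fixed parameter $\zeta$ of $X$, and to $L=8k^2m$. For $|z|\geq r_0$, with $r_0$ large and independent of $m$, put
\[
\tilde F_m(z)=x_z+\kappa\,\xi\big(z/\kappa,\ \kappa^{-2}\zeta,\ \kappa^2L\big),
\]
where $\kappa$ is any number with $z/\kappa\in\mathbb A$. This does not depend on $\kappa$. It is smooth in $(m,z)$ and $\Gamma$-equivariant, and it lies in $(\mu^L)^{-1}(\zeta)$. It therefore descends to a map $F_m:\{r\geq r_0\}/\Gamma\to X_m$.

We have $L\,dp_b\wedge dp_c=2m\,dy_b\wedge dy_c$. By Lemma \ref{forms}, the pull-back of $F_m^*\omega_a^m-\hat\omega_a$ to $\mathbb A$ by the dilation of factor $\kappa$ is $\kappa^2\,O(\kappa^{-4})$ in every $C^\ell$ norm, uniformly in $m$. This is the required bound $\OO(r^{-4})$.

Finally, by Lemma \ref{cone}, the map $z\mapsto G\cdot x_z$ embeds $(\C^2\setminus\{0\})/\Gamma$, as a cone with compact link, in the manifold of free orbits of $M$. By \eqref{est}, $\tilde F_m(z)-x_z=\OO(r^{-1})$ uniformly in $m$. So in the dilation-invariant $C^1$ norm, $F_m$ differs from this embedding by $O(r_0^{-2})$. For $r_0$ large it is therefore an injective immersion. Since $|\tilde F_m(z)|/|z|\to1$ uniformly in $m$, the maps $F_m$ together form a proper embedding into $\X$. \qed

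\end{document}
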